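\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\qs}{\mbox{-q.s.}}
\numberwithin{equation}{section}

\begin{document}

\title{A Direct Proof of Complete Duality for\\ Martingale Optimal Transport on the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}
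\maketitle

\begin{abstract}
We give a short proof of the theorem of Beiglb\"ock, Nutz and Touzi that the quasi-sure dual of martingale optimal transport on the line has no gap and is attained when finite, for all marginals in convex order and all Borel rewards with values in $[0,\infty]$. The transport problem is rewritten with three inequality constraints which the zero measure satisfies strictly. One application of the Hahn--Banach theorem then yields multipliers, and their countably additive parts determine a dual optimizer. The argument needs no capacitability theorem, no compactness of dual sequences and no description of the polar sets.
\end{abstract}

\section{Introduction}\label{se:intro}

Fix two probabilities $\mu,\nu$ on $\R$ with finite first moments and write $X,Y$ for the coordinates of $\R^{2}$. A martingale transport is a law $P$ on $\R^{2}$ under which $X\sim\mu$, $Y\sim\nu$ and $E^{P}[Y|X]=X$. We assume that the set $\cM(\mu,\nu)$ of these laws is nonempty. For a Borel reward $f:\R^{2}\to[0,\infty]$, the martingale optimal transport problem is to find
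\begin{equation}\label{eq:primal}
  \bS_{\mu,\nu}(f):=\sup_{P\in\cM(\mu,\nu)}P(f),
\end{equation}
where $P(f)=\int f\,dP$. It originates in robust option pricing \cite{BHP,GHT}.

\subsection{The Quasi-Sure Duality}

A set is called \emph{polar} if it is null under each $P\in\cM(\mu,\nu)$, and \emph{quasi-surely} (q.s.) means outside a polar set. The dual problem of Beiglb\"ock, Nutz and Touzi~\cite{BNT} is to minimize $\mu(\varphi)+\nu(\psi)$ over the Borel triplets satisfying
\begin{equation}\label{eq:hedge}
  \varphi(X)+\psi(Y)+h(X)(Y-X)\geq f(X,Y)\quad\cM(\mu,\nu)\qs
\end{equation}
The cost is a generalized integral: on each irreducible component of $(\mu,\nu)$, it is $\varphi-\chi$ and $\psi+\chi$ that must be integrable, for some concave ``moderator''~$\chi$. Their main result \cite[Theorem~7.4]{BNT} says that the dual value equals~\eqref{eq:primal} and is attained when finite. It is the martingale counterpart of Kellerer's theorem~\cite{Kellerer}. Examples in \cite[Section~8]{BNT} show that it fails if~\eqref{eq:hedge} is imposed pointwise or the integrals are taken in the usual sense; for positive results under regularity assumptions on $f$, see \cite{BHP,BLO}.

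The proof in~\cite{BNT} rests on a closedness theorem for the dual domain, obtained from a compactness principle for concave functions, Koml\'os' lemma and concave envelopes. Duality is established for continuous rewards by separation, then for upper semicontinuous ones by approximation, and then for Borel ones by applying Choquet's theorem to both values. A description of the polar sets, derived from Kellerer's theorem, connects the result on a component to~\eqref{eq:hedge}. The extensions to supermartingales~\cite{NS}, several periods~\cite{NST} and several dimensions \cite{CLS,DeMarch} likewise obtain the optimizer as a limit of dual elements.

\subsection{A Proof by Lagrange Multipliers}

We prove the same theorem (Theorem~\ref{th:main} below) by constructing the optimizer directly for the given $f$. Let $u_{\mu}$ denote the potential function of $\mu$. By Strassen's theorem, a finite martingale measure $\pi$ with marginals $\pi_{X},\pi_{Y}$ can be completed to an element of $\cM(\mu,\nu)$ as soon as
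\begin{equation}\label{eq:three}
  \pi_{X}\leq\mu,\qquad \pi_{Y}\leq\nu,\qquad u_{\pi_{Y}}-u_{\pi_{X}}\leq u_{\nu}-u_{\mu}.
\end{equation}
As $f\geq0$, maximizing $\pi(f)$ under~\eqref{eq:three} gives the value~\eqref{eq:primal}. On an irreducible component, we may divide each constraint by its right-hand side. Then $\pi=0$ is strictly feasible for the uniform norm, so that Lagrange multipliers exist whatever the regularity of~$f$. Their countably additive parts are two functions $\alpha,\beta\geq0$ and a measure, which we read as $-\chi''$ for a concave~$\chi$. The optimizer is
$$
  \varphi=\alpha+\chi,\qquad\psi=\beta-\chi.
$$
In particular, the moderator is the multiplier of the third constraint. The remaining parts of the multipliers can be discarded, because they vanish on an increasing sequence of sets, and testing on those sets is enough to find~$h$.

Apart from textbook analysis, we use only Strassen's theorem and the decomposition of Beiglb\"ock and Juillet~\cite{BJ}, which is needed to state the result. Both are also the starting point of~\cite{BNT}.

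Several ideas are borrowed. The dual problem, weak duality and the gluing of components follow~\cite{BNT}. Completion by Strassen's theorem is used in \cite[Lemma~3.3]{BNT} to study polar sets, and the above form of $(\varphi,\psi)$ appears in \cite[Lemma~5.3]{BNT}. Obtaining multipliers in $(L^{\infty})^{*}$ from strict feasibility and splitting them as in Yosida and Hewitt~\cite{YH} is a classical method of stochastic programming; see Rockafellar and Wets~\cite{RW}. In transport theory, partial plans enter the duality of~\cite{BLSa}, and dual optimizers in a bidual space are found in \cite{BLSb,ES}. Our construction of $h$ is a variant of one-period superhedging (cf.\ \cite{BN,FK}), combined with the exhaustion argument of Halmos and Savage~\cite{HS}. What appears to be new is the use of~\eqref{eq:three} as the system of constraints, and the fact that its multipliers already give the quasi-sure inequality.

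Sections~\ref{se:prelim} and~\ref{se:integral} set up the notions entering the dual problem. The multipliers are constructed in Section~\ref{se:multipliers} and the function $h$ in Section~\ref{se:attainment}. In Section~\ref{se:main}, we assemble the components.

\section{Preliminaries on Potential Functions}\label{se:prelim}

We allow $\mu,\nu$ to be finite measures with finite first moments; the notation above keeps its meaning. A \emph{martingale measure} is a finite measure $\pi$ on $\R^{2}$ with finite first moments such that $\pi[h(X)(Y-X)]=0$ for all bounded Borel~$h$. We write $\mu\leq_{c}\nu$ if $\mu(\phi)\leq\nu(\phi)$ for all convex $\phi:\R\to\R$, and we set $u_{\mu}(t):=\int|x-t|\,\mu(dx)$. The following is the standard one-dimensional form of \cite[Theorem~8]{Strassen}.

\begin{proposition}\label{pr:strassen}
  If $\mu(\R)=\nu(\R)$, then
  $$
    \mu\leq_{c}\nu\quad\Longleftrightarrow\quad u_{\mu}\leq u_{\nu}\quad\Longleftrightarrow\quad\cM(\mu,\nu)\neq\emptyset.
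  $$
\end{proposition}

A pair of nonzero measures $\mu\leq_{c}\nu$ is called \emph{irreducible} if the open set $I:=\{u_{\mu}<u_{\nu}\}$ is an interval carrying $\mu$. Adding to $I$ those of its endpoints which $\nu$ charges gives an interval $J$, and $(I,J)$ is called the \emph{domain}. If $I$ has a finite right endpoint $r$, then $u_{\mu}(r)=u_{\nu}(r)$ and the equality of masses and means give $\nu[(\cdot-r)^{+}]=\mu[(\cdot-r)^{+}]=0$. The left endpoint is similar. Thus, all $P\in\cM(\mu,\nu)$ are concentrated on $I\times J$.

General marginals are reduced to this case by \cite[Theorem~A.4]{BJ}, which reads as follows.

\begin{proposition}\label{pr:decomp}
  Given $\mu\leq_{c}\nu$, enumerate the connected components of $\{u_{\mu}<u_{\nu}\}$ as $I_{k}$, $k\geq1$. Put $I_{0}:=\{u_{\mu}=u_{\nu}\}$ and $\mu_{k}:=\mu|_{I_{k}}$. There are unique measures $\nu_{k}$ with sum $\nu$ such that $\nu_{0}=\mu_{0}$ and $\mu_{k}\leq_{c}\nu_{k}$. For $k\geq1$, the pair $(\mu_{k},\nu_{k})$ is irreducible, with a domain of the form $(I_{k},J_{k})$. The elements of $\cM(\mu,\nu)$ are exactly the sums $\sum_{k\geq0}P_{k}$, where $P_{k}\in\cM(\mu_{k},\nu_{k})$ for $k\geq1$ and $P_{0}$ is the image of $\mu_{0}$ under $x\mapsto(x,x)$.
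\end{proposition}

\section{The Generalized Integral}\label{se:integral}

In Sections~\ref{se:integral}--\ref{se:attainment}, we fix an irreducible pair $\mu\leq_{c}\nu$ with domain $(I,J)$ and write $\cM:=\cM(\mu,\nu)$.

\subsection{Taylor's Formula}

For $(x,y)\in I\times J$ and $t\in J$, let
$$
  g_{t}(x,y):=\begin{cases}
    (y-t)^{+} & \mbox{if } t\in I,\ t\geq x,\\
    (t-y)^{+} & \mbox{if } t\in I,\ t<x,\\
    \1_{\{y=t\}} & \mbox{if } t\in J\setminus I.
  \end{cases}
$$
This is nonnegative, convex in $y\in J$, and zero unless $t$ lies in the closed segment between $x$ and $y$. For a martingale measure $\pi$ concentrated on $I\times J$, set $w_{\pi}(t):=\pi(g_{t})$. If $t\in I$, then $2g_{t}(x,y)=|y-t|-|x-t|\pm(y-x)$ with a sign that does not depend on $y$. Hence
\begin{equation}\label{eq:w}
  w_{\pi}=\tfrac12(u_{\pi_{Y}}-u_{\pi_{X}})\ \mbox{ on }I,\qquad w_{\pi}(t)=\pi_{Y}(\{t\})\ \mbox{ for }t\in J\setminus I.
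\end{equation}
In particular, $w:=w_{P}$ is the same function for all $P\in\cM$, and $w>0$ on~$J$ by the definition of the domain.

\begin{lemma}\label{le:continuous}
  Let $\pi$ be a martingale measure concentrated on $I\times J$. Then
  \begin{equation}\label{eq:slope}
    \lim_{I\ni t\to r}\frac{w_{\pi}(t)}{|r-t|}=w_{\pi}(r),\quad r\in J\setminus I,
  \end{equation}
  and $w_{\pi}/w$ is continuous on $J$.
\end{lemma}

\begin{proof}
  By symmetry, let $r$ be the right endpoint. For $t\in I$, we have $w_{\pi}(t)=\pi[(Y-t)^{+}-(X-t)^{+}]$. On $J$, the functions $(\cdot-t)^{+}/(r-t)$ take values in $[0,1]$ and tend to $\1_{\{r\}}$ as $t\uparrow r$. Since $\pi_{X}(\{r\})=0$, dominated convergence gives~\eqref{eq:slope}. The ratio $w_{\pi}/w$ is continuous on $I$ by~\eqref{eq:w}, and at the points of $J\setminus I$ by~\eqref{eq:slope} applied to $w_{\pi}$ and to $w$.
\end{proof}

Let $\chi:J\to\R$ be concave, with left derivative $\chi'$ on $I$. Let $m_{\chi}$ be the measure on $J$ which equals $-\chi''$ on $I$ and gives to $r\in J\setminus I$ the mass $\lim_{I\ni t\to r}\chi(t)-\chi(r)\geq0$. Taylor's formula states that for $(x,y)\in I\times J$,
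$$
  R_{\chi}(x,y):=\chi(x)+\chi'(x)(y-x)-\chi(y)=\int_{J}g_{t}(x,y)\,m_{\chi}(dt).
$$
(For $y\in I$, integrate $\chi'(s)-\chi'(t)=m_{\chi}([s,t))$. For $y\in J\setminus I$, take a monotone limit and add the jump.) Such remainders are called tangent convex functions in~\cite{DeMarch}. By Tonelli's theorem,
\begin{equation}\label{eq:tonelli}
  \pi(R_{\chi})=\int_{J}w_{\pi}\,dm_{\chi}.
\end{equation}

\subsection{The Dual Cost}

As in \cite[Equation~(4.2)]{BNT}, we put
$$
  (\mu-\nu)(\chi):=\int_{J}w\,dm_{\chi}\in[0,\infty].
$$
By~\eqref{eq:tonelli}, this equals $P(R_{\chi})$ for every $P\in\cM$.

\begin{definition}\label{de:Lc}
  A pair of Borel functions $\varphi:I\to\overline\R$, $\psi:J\to\overline\R$ belongs to $L^{c}(\mu,\nu)$ if it has a \emph{moderator}, meaning a concave $\chi:J\to\R$ with $\varphi-\chi\in L^{1}(\mu)$, $\psi+\chi\in L^{1}(\nu)$ and $(\mu-\nu)(\chi)<\infty$. Its cost is
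  \begin{equation}\label{eq:cost}
    \mu(\varphi)+\nu(\psi):=\mu(\varphi-\chi)+\nu(\psi+\chi)+(\mu-\nu)(\chi).
  \end{equation}
\end{definition}

\begin{lemma}\label{le:weak}
  Let $(\varphi,\psi)\in L^{c}(\mu,\nu)$. The cost~\eqref{eq:cost} is the same for all moderators. If $P\in\cM$ and $h:I\to\R$ is a Borel function such that $H:=\varphi(X)+\psi(Y)+h(X)(Y-X)$ satisfies $P(H^{-})<\infty$, then
  $$
    P(H)=\mu(\varphi)+\nu(\psi).
  $$
\end{lemma}

\begin{proof}
  Let $\chi$ be any moderator and $N:=(h-\chi')(X)(Y-X)$. Then
  $$
    H=(\varphi-\chi)(X)+(\psi+\chi)(Y)+R_{\chi}+N\quad P\mbox{-a.s.}
  $$
  The first three terms are integrable and their integrals add up to~\eqref{eq:cost}. Thus $P(N^{-})<\infty$. The martingale property gives $E^{P}[N^{+}|X]=E^{P}[N^{-}|X]$, so that $P(N)=0$ and $P(H)$ equals~\eqref{eq:cost}. Taking for $h$ the derivative of one fixed moderator makes $H$ integrable, and the first claim follows as well.
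\end{proof}

\section{Multipliers on an Irreducible Component}\label{se:multipliers}

In this section and the next, $f:\R^{2}\to[0,\infty]$ is Borel and $S:=\bS_{\mu,\nu}(f)$ is finite. Let
$$
  \cC:=\{\mbox{martingale measures }\pi:\ \pi\leq cP\mbox{ for some }c>0\mbox{ and }P\in\cM\}.
$$
This is a convex cone on which $\pi(f)$ is finite. We shall prove the following integrated form of the dual inequality.

\begin{proposition}\label{pr:multipliers}
  There exist Borel functions $\alpha,\beta:\R\to[0,\infty)$, a concave function $\chi:J\to\R$, and increasing bounded Borel sets $\Omega_{n}\subseteq I\times J$ whose union has a polar complement, such that
  \begin{equation}\label{eq:budget}
    \mu(\alpha)+\nu(\beta)+(\mu-\nu)(\chi)\leq S
  \end{equation}
  and, for every $\pi\in\cC$ concentrated on some $\Omega_{n}$,
  \begin{equation}\label{eq:local}
    \pi(f)\leq\pi[\alpha(X)+\beta(Y)+R_{\chi}].
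  \end{equation}
\end{proposition}

Consider the space $\B:=L^{\infty}(\mu)\times L^{\infty}(\nu)\times C_{b}(J)$ with the componentwise order, the maximum of the three uniform norms, and the unit $e:=(1,1,1)$. For $\pi\in\cC$, let
$$
  T\pi:=\Big(\frac{d\pi_{X}}{d\mu},\,\frac{d\pi_{Y}}{d\nu},\,\frac{w_{\pi}}{w}\Big).
$$
If $\pi\leq cP$, all three entries lie between $0$ and $c$, and the last is continuous by Lemma~\ref{le:continuous}. Thus, $T$ maps $\cC$ into $\B$. It is additive and positively homogeneous, and the constraints~\eqref{eq:three} read $T\pi\leq e$.

\begin{lemma}\label{le:completion}
  If $\pi\in\cC$ and $c\in\R$ satisfy $T\pi\leq ce$, then $\pi(f)\leq cS$.
\end{lemma}

\begin{proof}
  Necessarily $c\geq0$, and $c=0$ forces $\pi=0$. By scaling, we may thus take $c=1$. Then $\mu':=\mu-\pi_{X}$ and $\nu':=\nu-\pi_{Y}$ are nonnegative measures on $J$ which give the same integral to each affine function. On $I$, we have $u_{\nu'}-u_{\mu'}=2(w-w_{\pi})\geq0$. For $t\notin I$, the function $|\cdot-t|$ is affine on $J$ and so $u_{\nu'}(t)=u_{\mu'}(t)$. Proposition~\ref{pr:strassen} provides $\pi'\in\cM(\mu',\nu')$. Now $\pi+\pi'\in\cM$, and $f\geq0$ yields $\pi(f)\leq(\pi+\pi')(f)\leq S$.
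\end{proof}

The second lemma is the part of the Yosida--Hewitt decomposition~\cite{YH} that we need. We include its short proof.

\begin{lemma}\label{le:YH}
  Let $\lambda$ be a finite measure on $\R$ and $\ell$ a positive linear functional on $L^{\infty}(\lambda)$. There are a Borel function $\alpha:\R\to[0,\infty)$ with $\lambda(\alpha)\leq\ell(1)$ and increasing Borel sets $A_{n}$ with $\lambda(A_{n}^{c})\to0$ such that $\ell(z)=\lambda(\alpha z)$ whenever $z\in L^{\infty}(\lambda)$ vanishes outside some $A_{n}$.
\end{lemma}

\begin{proof}
  Write $\ell(N)$ for $\ell(\1_{N})$ and let $s:=\inf_{\eps>0}\sup\{\ell(N):\lambda(N)\leq\eps\}$. Pick $N_{k}$ with $\lambda(N_{k})\leq2^{-k}$ and $\ell(N_{k})\geq s-1/k$, and let $A_{n}:=\bigcap_{k\geq n}N_{k}^{c}$. Then $\lambda(A_{n}^{c})\to0$ and $\ell(A_{n}^{c})\geq s$. If $A_{n}\supseteq G_{j}\downarrow\emptyset$, then $G_{j}$ is disjoint from $A_{j}^{c}$ for $j\geq n$, and therefore
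  $$
    s+\limsup_{j}\ell(G_{j})\leq\limsup_{j}\ell(G_{j}\cup A_{j}^{c})\leq s.
  $$
  Hence, $\ell$ is countably additive on each $A_{n}$, and it vanishes on $\lambda$-nullsets. Its Radon--Nikodym densities on the sets $A_{n}$ are consistent and define $\alpha$, with $\lambda(\alpha)=\lim\ell(A_{n})\leq\ell(1)$. The identity $\ell(z)=\lambda(\alpha z)$ extends from simple functions by uniform approximation.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:multipliers}]
  (i) For $z\in\B$, define
  $$
    p(z):=\inf\{cS-\pi(f):\ c\in\R,\ \pi\in\cC,\ z+T\pi\leq ce\}.
  $$
  The choice $(c,\pi)=(\|z\|,0)$ shows $p(z)\leq S\|z\|$. Any admissible $(c,\pi)$ satisfies $T\pi\leq(c+\|z\|)e$, so that $p(z)\geq-S\|z\|$ by Lemma~\ref{le:completion}. Thus $p$ is real-valued. It is sublinear because admissible pairs can be added and scaled. By the Hahn--Banach theorem, there is a linear functional $\ell\leq p$ on~$\B$. The choices $(0,0)$, $(1,0)$ and $(0,\pi)$ give, respectively, $p(z)\leq0$ for $z\leq0$, $p(e)\leq S$ and $p(-T\pi)\leq-\pi(f)$. Consequently,
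  \begin{equation}\label{eq:ell}
    \ell\mbox{ is positive},\qquad\ell(e)\leq S,\qquad\pi(f)\leq\ell(T\pi)\ \mbox{ for all }\pi\in\cC.
  \end{equation}

  (ii) Let $\ell_{1},\ell_{2},\ell_{3}$ be the restrictions of $\ell$ to the factors of $\B$. Lemma~\ref{le:YH} yields $\alpha$ and $(A_{n})$ for $\ell_{1}$, and likewise $\beta$ and $(B_{n})$ for $\ell_{2}$. The interval $J$ is locally compact, so by Riesz' theorem, $\ell_{3}$ is given on $C_{c}(J)$ by a measure $\theta$ with $\theta(J)\leq\ell_{3}(1)$. Fix $a\in I$ and set
  $$
    m(dt):=\frac{\theta(dt)}{w(t)},\qquad\chi(y):=-\int_{J}g_{t}(a,y)\,m(dt),\quad y\in J.
  $$
  The integral is finite because $t\mapsto g_{t}(a,y)/w(t)$ is bounded. Indeed, this function vanishes off the segment between $a$ and $y$. On $I$, it is dominated by the continuous function $|y-t|/w(t)$, which by~\eqref{eq:slope} has a finite limit at $y$ even if $y\in J\setminus I$.

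  The function $\chi$ is concave and $m_{\chi}=m$. On $I$, this follows from Fubini's theorem, since $g_{t}(a,\cdot)$ has second derivative $\delta_{t}$ for $t\in I$. At $r\in J\setminus I$, the integral over $t\in I$ is continuous in $y$ by monotone convergence, so that the jump of $\chi$ has size $m(\{r\})$. Therefore $(\mu-\nu)(\chi)=\theta(J)$, and~\eqref{eq:budget} follows from $\ell_{1}(1)+\ell_{2}(1)+\ell_{3}(1)=\ell(e)\leq S$.

  (iii) Take compact intervals $K_{n}$ increasing to $J$ and let
  $$
    \Omega_{n}:=(A_{n}\cap K_{n}\cap I)\times(B_{n}\cap K_{n}).
  $$
  The union of these sets has full measure under every $P\in\cM$. If $\pi\in\cC$ is concentrated on $\Omega_{n}$, the three entries of $T\pi$ vanish outside $A_{n}$, $B_{n}$ and $K_{n}$, respectively. Hence
  $$
    \ell(T\pi)=\pi_{X}(\alpha)+\pi_{Y}(\beta)+\int_{J}w_{\pi}\,dm,
  $$
  and~\eqref{eq:local} follows from~\eqref{eq:ell} and~\eqref{eq:tonelli}.
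\end{proof}

\section{Attainment on an Irreducible Component}\label{se:attainment}

We keep the assumptions of Section~\ref{se:multipliers} and turn the multipliers into a dual optimizer.

\begin{theorem}\label{th:irred}
  There exist a real-valued pair $(\varphi,\psi)\in L^{c}(\mu,\nu)$ and a Borel function $h:I\to\R$ which satisfy~\eqref{eq:hedge} and $\mu(\varphi)+\nu(\psi)=S$.
\end{theorem}

Only $h$ is missing. Its value at $x$ has to separate the slopes required to the right of $x$ from those permitted to the left. Although $\cM$ need not be dominated by a single measure, all its elements give $X$ the same law, and so an exhaustion under $\mu$ suffices.

\begin{lemma}\label{le:h}
  Let $F:\R^{2}\to\R$ be Borel and integrable under every $P\in\cM$. Let $\Omega_{n}$ be increasing bounded Borel sets whose union has a polar complement, and suppose that $\pi(F)\leq0$ for all $\pi\in\cC$ concentrated on some~$\Omega_{n}$. Then there is a Borel function $h:\R\to\R$ with $F\leq h(X)(Y-X)$ q.s.
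\end{lemma}

\begin{proof}
  For $q\in\Q$ and $P\in\cM$, consider the sets
  $$
    V_{q}^{\pm}:=\{\pm(Y-X)>0,\ F>q(Y-X)\},
  $$
  $$
    D_{q}^{\pm}(P):=\{x:\,P[V_{q}^{\pm}|X=x]>0\}.
  $$
  The latter are Borel and determined up to $\mu$-nullsets, and $X\in D_{q}^{\pm}(P)$ holds $P$-a.s.\ on $V_{q}^{\pm}$.

  (i) We first show that $\mu(D_{q}^{+}(P)\cap D_{q}^{-}(P))=0$. Define bounded functions $v_{n}^{\pm}\geq0$ and a measure $\pi$ by
  $$
    v_{n}^{\pm}(X):=E^{P}\big[|Y-X|\1_{V_{q}^{\pm}\cap\Omega_{n}}\big|X\big],
  $$
  $$
    Z:=v_{n}^{-}(X)\1_{V_{q}^{+}\cap\Omega_{n}}+v_{n}^{+}(X)\1_{V_{q}^{-}\cap\Omega_{n}},\qquad d\pi:=Z\,dP.
  $$
  As $Z$ is bounded and $E^{P}[Z(Y-X)|X]=(v_{n}^{-}v_{n}^{+}-v_{n}^{+}v_{n}^{-})(X)=0$, we have $\pi\in\cC$. It is concentrated on $\Omega_{n}$, so that $\pi[F-q(Y-X)]=\pi(F)\leq0$. But $F-q(Y-X)>0$ holds $\pi$-a.e., whence $\pi=0$ and
  $$
    2\mu(v_{n}^{+}v_{n}^{-})=\pi(|Y-X|)=0.
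  $$
  The claim follows since $\{v_{n}^{\pm}>0\}$ increases to $D_{q}^{\pm}(P)$, up to $\mu$-nullsets.

  (ii) Next, we find a Borel set $D_{q}\subseteq\R$ such that
  \begin{equation}\label{eq:separate}
    X\in D_{q}\ \mbox{ q.s.\ on }V_{q}^{+},\qquad X\notin D_{q}\ \mbox{ q.s.\ on }V_{q}^{-}.
  \end{equation}
  A countable mixture of measures $P_{j}\in\cM$ with positive weights is again in~$\cM$. As the first marginal is fixed, its set $D_{q}^{+}$ is $\bigcup_{j}D_{q}^{+}(P_{j})$ up to a $\mu$-nullset. Mixing a maximizing sequence, we obtain $P^{*}\in\cM$ which maximizes $\mu(D_{q}^{+}(\cdot))$. Let $D_{q}:=D_{q}^{+}(P^{*})$. Given $P\in\cM$, maximality shows that $\bar P:=(P+P^{*})/2$ has $D_{q}^{+}(\bar P)=D_{q}$ up to a $\mu$-nullset. By~(i), both assertions in~\eqref{eq:separate} hold $\bar P$-a.s., and therefore $P$-a.s.

  (iii) Define the Borel function
  $$
    h(x):=\sup\{q\in\Q:\,x\in D_{q}\}\in\overline\R
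  $$
  and let $(x,y)$ lie outside the countably many polar sets from~\eqref{eq:separate}. If $y>x$, every rational $q<F(x,y)/(y-x)$ has $(x,y)\in V_{q}^{+}$ and thus $x\in D_{q}$. If $y<x$, every rational $q>F(x,y)/(y-x)$ has $(x,y)\in V_{q}^{-}$ and thus $x\notin D_{q}$. Hence, quasi-surely,
  \begin{equation}\label{eq:sandwich}
    h(X)\geq\frac{F}{Y-X}\ \mbox{ on }\{Y>X\},\qquad h(X)\leq\frac{F}{Y-X}\ \mbox{ on }\{Y<X\}.
  \end{equation}
  In particular, $Y\geq X$ q.s.\ on $\{h(X)=\infty\}$ and $Y\leq X$ q.s.\ on $\{h(X)=-\infty\}$. The martingale property forces $Y=X$ q.s.\ on both sets, so we can replace the infinite values of $h$ by $0$ without affecting~\eqref{eq:sandwich}. This proves the desired inequality on $\{Y\neq X\}$.

  Finally, the restriction of any $P\in\cM$ to $\{Y=X,\,F>0\}\cap\Omega_{n}$ belongs to $\cC$ and must vanish by our hypothesis. Thus, $F\leq0$ q.s.\ on $\{Y=X\}$.
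\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:irred}]
  Take $\alpha,\beta,\chi$ and $\Omega_{n}$ from Proposition~\ref{pr:multipliers}. As $S<\infty$, the set $(I\times J)\cap\{f<\infty\}$ has a polar complement. On this set, let
  $$
    F:=f-\alpha(X)-\beta(Y)-R_{\chi},
  $$
  and let $F:=0$ elsewhere. By~\eqref{eq:budget}, $F$ is integrable under every $P\in\cM$. By~\eqref{eq:local}, Lemma~\ref{le:h} applies and gives $\tilde h$ with $F\leq\tilde h(X)(Y-X)$ q.s. This is~\eqref{eq:hedge} for
  $$
    \varphi:=\alpha+\chi,\qquad\psi:=\beta-\chi,\qquad h:=\tilde h+\chi'.
  $$
  By~\eqref{eq:budget}, $\chi$ is a moderator for $(\varphi,\psi)$ and the cost is at most $S$. It is at least~$S$ by Lemma~\ref{le:weak}.
\end{proof}

\section{Main Result}\label{se:main}

We return to arbitrary probabilities $\mu\leq_{c}\nu$, decomposed as in Proposition~\ref{pr:decomp}. For $k\geq1$, the space $L^{c}(\mu_{k},\nu_{k})$ and its cost are given by Definition~\ref{de:Lc}. For $k=0$, membership in $L^{c}(\mu_{0},\nu_{0})$ means that $\varphi+\psi\in L^{1}(\mu_{0})$, and the cost is $\mu_{0}(\varphi)+\nu_{0}(\psi):=\mu_{0}(\varphi+\psi)$. The dual problem of \cite[Definition~7.1]{BNT} is as follows.

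\begin{definition}
  The set $\cD^{c}_{\mu,\nu}(f)$ consists of the triplets of Borel functions $\varphi,\psi:\R\to\overline\R$ and $h:\R\to\R$ such that~\eqref{eq:hedge} holds, $(\varphi,\psi)\in L^{c}(\mu_{k},\nu_{k})$ for every $k\geq0$, and the series
  $$
    \mu(\varphi)+\nu(\psi):=\sum_{k\geq0}\{\mu_{k}(\varphi)+\nu_{k}(\psi)\}
  $$
  converges absolutely. The infimum of this cost over $\cD^{c}_{\mu,\nu}(f)$ is denoted by $\bI_{\mu,\nu}(f)$, with $\inf\emptyset=\infty$.
\end{definition}

\begin{theorem}[{\cite[Theorem~7.4]{BNT}}]\label{th:main}
  For all probabilities $\mu\leq_{c}\nu$ and all Borel functions $f:\R^{2}\to[0,\infty]$, we have
  $$
    \bS_{\mu,\nu}(f)=\bI_{\mu,\nu}(f)\in[0,\infty].
  $$
  When this value is finite, the infimum is attained in $\cD^{c}_{\mu,\nu}(f)$.
\end{theorem}

\begin{proof}
  Let $(\varphi,\psi,h)\in\cD^{c}_{\mu,\nu}(f)$ and $P=\sum_{k}P_{k}\in\cM(\mu,\nu)$. The inequality~\eqref{eq:hedge} holds $P_{k}$-a.s., so that $P_{k}(f)\leq\mu_{k}(\varphi)+\nu_{k}(\psi)$. This is immediate for $k=0$ and follows from Lemma~\ref{le:weak} for $k\geq1$. Summing over $k$ gives $\bS_{\mu,\nu}(f)\leq\bI_{\mu,\nu}(f)$.

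  It remains to find a triplet of cost at most $\bS_{\mu,\nu}(f)$ when this number is finite. Let $S_{0}:=P_{0}(f)$ and $S_{k}:=\bS_{\mu_{k},\nu_{k}}(f)$ for $k\geq1$. Since $f\geq0$ and the measures $P_{k}$ can be chosen independently of one another,
  $$
    \sum_{k\geq0}S_{k}\leq\bS_{\mu,\nu}(f)<\infty.
  $$
  For $k\geq1$, Theorem~\ref{th:irred} provides a real-valued triplet $(\varphi_{k},\psi_{k},h_{k})$ of cost $S_{k}$. If $L$ is affine, passing to $(\varphi_{k}+L,\psi_{k}-L,h_{k}+L')$ and adding $L$ to the moderator changes neither~\eqref{eq:hedge} nor the cost. As $J_{k}\setminus I_{k}$ has at most two points, we may thus arrange that $\psi_{k}=0$ there. Define
  $$
    (\varphi,\psi,h)(x):=\begin{cases}
      (\varphi_{k},\psi_{k},h_{k})(x) & \mbox{if }x\in I_{k},\ k\geq1,\\
      (f(x,x),0,0) & \mbox{if }x\in I_{0}.
    \end{cases}
  $$
  Because $J_{k}\setminus I_{k}\subseteq I_{0}$, we have $\psi=\psi_{k}$ on all of $J_{k}$. For any $P\in\cM(\mu,\nu)$, the inequality in~\eqref{eq:hedge} therefore holds $P_{k}$-a.s.\ for each $k\geq1$, and it is an equality $P_{0}$-a.s. Moreover, $(\varphi,\psi)\in L^{c}(\mu_{k},\nu_{k})$ with cost $S_{k}\geq0$ for each $k\geq0$. Hence $(\varphi,\psi,h)\in\cD^{c}_{\mu,\nu}(f)$, and its cost is $\sum_{k}S_{k}\leq\bS_{\mu,\nu}(f)$.
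\end{proof}

We end with two comments on the scope of the argument.

\begin{remark}
  The measurability of $f$ served only to form integrals and conditional expectations. Thus, Theorem~\ref{th:main} holds for every universally measurable $f:\R^{2}\to[0,\infty]$, still with a Borel optimizer. One takes Borel versions of the conditional expectations in Lemma~\ref{le:h}, and a Borel $\mu_{0}$-version of $x\mapsto f(x,x)$ in the last proof.
\end{remark}

\begin{remark}
  The description of the polar sets in \cite[Theorem~3.2]{BNT} is a separate result, which we have neither used nor reproved. For Borel $f$, it can be applied afterwards to our optimizer, as in \cite[Lemma~7.2]{BNT}. This gives a version for which~\eqref{eq:hedge} holds at every point of each $I_{k}\times J_{k}$.
\end{remark}

\end{document}
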